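\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\wronsk}{\mathsf{W}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spatial Decay for KdV with Steplike Finite-Gap Data]{On the Cauchy Problem for the Korteweg--de Vries Equation with Steplike Finite-Gap Initial Data: The Exact Rate of Spatial Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

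\begin{abstract}
We determine how fast a solution of the Korteweg--de Vries equation with steplike finite-gap data approaches its backgrounds. On every stretched exponential scale, the decay length of the left tail at time $t>0$ equals $3t\Lambda$ up to the initial decay lengths, where $\Lambda$ is an explicit conserved quantity measuring regularity. This yields sharp criteria for subclasses of the Schwartz-type class to be preserved by the flow.
\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering transform for the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
q_t=-q_{xxx}+6qq_x
\end{equation}
with steplike finite-gap data was justified by Egorova, Grunert, and Teschl \cite{EGT}, building on the scattering theory of \cite{BET}. Given two real quasi-periodic finite-gap solutions $p_\pm(x,t)$, they showed that real smooth data satisfying
\begin{equation}\label{S}
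\pm\int_0^{\pm\infty}\big|\pa_x^n\big(q(x,t)-p_\pm(x,t)\big)\big|(1+|x|^m)\,dx<\infty,\qquad m,n\ge0,
\end{equation}
at $t=0$ generate a unique smooth solution satisfying \eqref{S} for all $t$. Their restriction on the position of the spectral bands was removed by Egorova and Teschl \cite{ET}. We call such solutions \emph{Schwartz-type solutions}, and we allow arbitrary $p_\pm$, constants included. Existence is now known much more generally: see Laurens \cite{L} for rough perturbations and Wang \cite{W} for all data with bounded derivatives. Wang also shows that the influence of distant data decays faster than any power of the distance. None of these results gives a rate beyond all powers.

More is known on the zero background. Exponential and faster decay on the right propagates forward in time, by work of Kato \cite{K} and Isaza, Linares, and Ponce \cite{ILP}. Two-sided polynomial decay at two times forces Sobolev regularity \cite{ILP}. Tarama \cite{T} and Rybkin \cite{R} derived analytic, meromorphic, or Gevrey smoothing from stretched exponential decay on the right. For linear equations, well-posedness in Gelfand--Shilov spaces was studied by Cappiello and Machado \cite{CM}, where the threshold of Corollary~\ref{corGS} below also appears.

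The purpose of this paper is to replace \eqref{S} by the true rate of decay, with matching upper and lower bounds on the left, where the radiation goes. To our knowledge these bounds are new even for $p_\pm=0$. For $0<\ga<1$ define the \emph{decay lengths}
\[
\ell_\pm(t)=\inf\big\{\ell>0:\ q(x,t)-p_\pm(x,t)=O\big(\E^{-(|x|/\ell)^\ga}\big)\text{ as }x\to\pm\infty\big\}\in[0,\infty].
\]
Let $y_n$ be the classical conserved densities,
\begin{equation}\label{yn}
y_1=q,\qquad y_{n+1}=-\pa_xy_n-\sum_{j=1}^{n-1}y_jy_{n-j},
\end{equation}
and, writing $\|\cdot\|$ for the supremum over $x\in\R$, set
\begin{equation}\label{Lam}
\Lambda_\ga=\limsup_{n\to\infty}\bigg(\frac{\|y_n\|}{\Gamma\big(1+\frac{n}{2\ga}\big)}\bigg)^{2/n}\in[0,\infty].
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{main}
Let $q$ be a Schwartz-type solution and $0<\ga<1$. Then $\Lambda_\ga$ does not depend on $t$, and for all $t>0$
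\begin{equation}\label{law}
\ell_+(t)\le\ell_+(0),\qquad
\ell_-(t)\le\ell_-(0)+3t\Lambda_\ga,\qquad
3t\Lambda_\ga\le\ell_+(0)+\ell_-(t).
\end{equation}
In particular, if $\ell_\pm(0)=0$, as for exponentially decaying perturbations, then
\[
\limsup_{x\to-\infty}\frac{\log|q(x,t)-p_-(x,t)|}{|x|^\ga}=-\frac1{(3t\Lambda_\ga)^\ga}.
\]
\end{theorem}

Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.

For $\ga\le1/2$ the constant has a simpler description. Let $\varrho$ be the supremum of all $r>0$ for which $q=q(\cdot,0)$ has the following two properties, with $\varrho=0$ if there is no such $r$.
\begin{enumerate}
\item[(a)] The function $q$ and all solutions of $-u''+qu=\la u$, $\la\in\C$, extend meromorphically to the strip $|\Im x|<r$.
\item[(b)] In each disc $|x-x_0|<r$, $x_0\in\R$, one has $q=g_1/g_2$, where $g_1,g_2$ are holomorphic and bounded independently of $x_0$, and $g_2(x_0)=1$.
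\end{enumerate}
Property (a) says that all poles have trivial monodromy in the sense of Duistermaat and Gr\"unbaum \cite{DG}, and (b) is a uniformity condition. Both hold if $q$ is bounded and holomorphic in the strip.

\begin{theorem}\label{thmreg}
For $\ga<1/2$ one may replace $y_n$ by $\pa_x^nq$ in \eqref{Lam}. For $\ga=1/2$ one has $\Lambda_{1/2}=\varrho^{-2}$.
\end{theorem}

For example, let $p_\pm=p$ be a cnoidal wave whose nearest poles are at distance $d$ from the real axis, and let $q(x,0)=p(x,0)+\eps\E^{-x^2}$. Then for every real $\eps\ne0$ and every $t>0$
\begin{equation}\label{cn}
\limsup_{x\to-\infty}|x|^{-1/2}\log|q(x,t)-p(x,t)|=-d/\sqrt{3t}.
\end{equation}

We can also decide which smaller classes may replace \eqref{S}.

\begin{corollary}\label{corGS}
Let $\alpha\ge1$, $\beta>0$, and let $p_\pm$ be arbitrary. The Gelfand--Shilov condition
\begin{equation}\label{GS}
\big|\pa_x^n\big(q(x,t)-p_\pm(x,t)\big)\big|\le C^{n+1}n!^\alpha\E^{-c|x|^{1/\beta}},\qquad \pm x\ge0,\ n\ge0,
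\end{equation}
with $C,c>0$ depending on $t$, is preserved by the flow for all data if and only if $\beta\ge2\alpha$.
\end{corollary}

For large $k$ let $R(k)$ be the common modulus of the two reflection coefficients at energy $k^2$, and put $\cR(N)=\int_N^\infty R(k)\,dk$.

\begin{corollary}\label{corW}
Let $\omega\ge0$ be increasing and concave on $[0,\infty)$, with $\log x=O(\omega(x))$ and $\omega(x)=o(x)$ as $x\to\infty$. Suppose a Schwartz-type solution satisfies
\begin{equation}\label{om}
q(x,t)-p_\pm(x,t)=O(\E^{-A\omega(|x|)}),\quad x\to\pm\infty,\quad\text{for every }A>0,
\end{equation}
at $t=0$. Then the following are equivalent: \eqref{om} holds for all $t$; it holds for one $t\ne0$; $\cR(N)=O(\E^{-A\omega(N^2)})$ for every $A>0$.
\end{corollary}

The Schwartz class is the case $\omega(x)=\log(1+x)$.

We take the existence of the solution and the scattering theory from \cite{BET,EGT,ET}. In Section~\ref{secreg} we use Marchenko's idea \cite{M2} of treating the two Weyl functions as one function of $k$, a version of Simon's $A$-amplitude \cite{S}, and the standard optimal truncation of WKB series. Asymptotics of solutions in the presence of poles with trivial monodromy occur in the work of Grinevich and Novikov \cite{GN}. For periodic potentials, the analogous link between Gevrey regularity and gap lengths is well known, see \cite{P}.

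\section{Some facts on the finite-gap flow}

For a smooth solution $q$ of \eqref{KdV} put $L_q(t)=-\pa_x^2+q(x,t)$. A \emph{Lax solution} for $q$ at $\la$ is a solution of
\begin{equation}\label{Lax}
L_q(t)u=\la u,\qquad u_t=2(q+2\la)u_x-q_xu.
\end{equation}
Its Cauchy data $(u,u_x)$ at one point can be prescribed and determine it. For fixed Cauchy data it is entire in $\la$. The Wronskian $\wronsk(u,v)=uv_x-u_xv$ of two Lax solutions at the same $\la$ is constant in $x$ and $t$ \cite[Section~2]{EGT}. The constants in $O$, $\lesssim$, and $\asymp$ may depend on $q$, $t$, and other fixed parameters, but not on $x,y,k$ or the parameters tending to infinity.

Let $p$ be one of $p_\pm$, with band edges $E_0<\dots<E_{2g}$ and Dirichlet eigenvalues $\mu_j(x,t)$, and let $G(\la,x,t)=\prod_{j=1}^g(\la-\mu_j(x,t))$. For $|k|\ge k_*$, with $k_*$ large, set
\[
\vartheta(k,x,t)=\frac{k^{2g+1}\prod_{j=0}^{2g}(1-E_jk^{-2})^{1/2}}{G(k^2,x,t)},\qquad m=\I\vartheta-\frac{\vartheta_x}{2\vartheta}.
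\]
Then $m(\pm k,x,t)$ are the two Weyl functions of $L_p(t)$ at $\la=k^2$, see \cite[Chapter~1]{GH} or \cite[Section~3]{EGT}. The function $\vartheta$ is odd in $k$ and has real Laurent coefficients. Together with the trace formula $p=\sum E_j-2\sum\mu_j$, this gives
\begin{equation}\label{theta}
m=\I k+\frac{p}{2\I k}+O(k^{-2}),\qquad \Im\vartheta=\big(1+O(|k|^{-2})\big)\Im k.
\end{equation}
The Baker--Akhiezer function $e(k,x,t)$ is the Lax solution for $p$ with $e(k,0,0)=1$ and $e_x=me$. By \eqref{Lax} and \eqref{theta}, $e_t/e=4\I k^3+O(1)$. Hence
\begin{equation}\label{BA}
\Big|\frac{e(k,x,t)}{e(k,y,t)}\Big|\asymp\exp\Big(-\int_y^x\Im\vartheta(k,s,t)\,ds\Big),\qquad
\Big|\frac{e(k,x,t)}{e(k,x,0)}\Big|\asymp|\E^{4\I k^3t}|.
\end{equation}

We now show that energies below $N^2$ travel to the left with speed at most about $12N^2$. Introduce the entire cutoff function
\[
h(\la)=\frac1{\sqrt{\pi N}}\int_{-\infty}^{N^2}\E^{-(\la-s)^2/N}ds,\qquad N\ge1.
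\]
It satisfies $0<h<1$ on $\R$ and
\begin{align}
1-h(\la)&\le\E^{-N^2},&&\la\le(N-\sqrt N)^2,\label{h1}\\
|h(\la)|&\le\exp\frac{(\Im\la)^2-(\Re\la-N^2)_+^2}{N},&&\la\in\C.\label{h2}
\end{align}

\begin{lemma}\label{lemU}
Fix $t>0$ and a sufficiently large $\kappa>k_*$. For all large $N$ there is a kernel $U$ with
\begin{equation}\label{Ub}
|U(x,y)|\lesssim N\E^{-(\kappa-1)\dist(y,[x,x+V])},\qquad V=\frac{12\kappa tN^2+CN}{\kappa-1},
\end{equation}
such that
\begin{equation}\label{Ur}
h(\la)u(x,t)=\int_\R U(x,y)u(y,0)\,dy
\end{equation}
for every Lax solution $u$ for $p$ at a real $\la>-\kappa^2$ with $|u(y,0)|+|u_y(y,0)|=O(\E^{(\kappa-2)|y|})$.
\end{lemma}

\begin{proof}
With upper signs for $y\le x$ and lower signs for $y>x$, put
\[
\mathcal G(k,x,y)=\frac{e(\pm k,x,t)\,e(\mp k,y,0)}{\wronsk(e(k),e(-k))},\qquad
U(x,y)=\frac1{\pi\I}\int_{\R+\I\kappa}h(k^2)\mathcal G(k,x,y)\,k\,dk.
\]
The denominator equals $-2\I\vartheta(k,0,0)$. So by \eqref{BA}, for $\Im k\ge0$,
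\[
|k\,\mathcal G(k,x,y)|\lesssim|\E^{\pm4\I k^3t}|\exp\Big(-\Big|\int_y^x\Im\vartheta(k,s,0)\,ds\Big|\Big).
\]
On the line $k=\xi+\I\kappa$ we have $\Im\vartheta\ge\kappa-1$, and \eqref{h2} gives
\[
|U(x,y)|\lesssim\E^{-(\kappa-1)|x-y|}\int_\R\exp\Big(\mp12\kappa t\xi^2+\frac{4\kappa^2\xi^2-(\xi^2-\kappa^2-N^2)_+^2}{N}\Big)d\xi.
\]
For large $N$ the integral is $O(1)$ with the upper sign and at most $\E^{12\kappa tN^2+CN}$ with the lower sign. Moving the contour to the boundary of $\{\Im k>0,\ |k|>k_*\}$ shows in addition that $|U|\lesssim N$ everywhere. This proves \eqref{Ub}.

Fix $x$ and write $z=k^2$. Let $\tilde u(z,\cdot,\cdot)$ be the Lax solution at $z$ with the same Cauchy data as $u$ at the point $(x,0)$. Integrating $\pa_y\wronsk(e(\pm k),u)=(z-\la)e(\pm k)u$ over the two half-lines and expanding $\tilde u$ in the basis $e(\pm k)$, we find
\[
\int_\R\mathcal G(k,x,y)u(y,0)\,dy=\frac{\tilde u(z,x,t)}{\la-z},\qquad \Im k=\kappa.
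\]
As $k$ runs through $\R+\I\kappa$, the point $z$ runs clockwise through a parabola enclosing $\la$. The function $\tilde u(z,x,t)$ is entire, is $O(\E^{C|z|})$ inside the parabola by \eqref{BA}, and equals $u(x,t)$ at $z=\la$. Thus \eqref{Ur} follows from \eqref{h2}, Fubini's theorem, and Cauchy's formula.
\end{proof}

\section{Scattering theory}

Let $q$ be a Schwartz-type solution. We first state what we need from \cite[Sections~3--5]{BET} and \cite[Lemmas~4.1, 5.1, 5.3, and formula (6.3)]{EGT}. These statements do not use any condition on the spectra $\sigma_\pm$ of $L_{p_\pm}$. Set
\[
\cE_\pm(X,t)=\int_{\pm x\ge X}|q(x,t)-p_\pm(x,t)|\,dx.
\]
The kernels of the transformation operators satisfy, for $\pm y\ge\pm x\ge0$,
\begin{gather}
|K_\pm(x,y,t)|\lesssim\cE_\pm\big(\tfrac{|x+y|}2,t\big),\qquad
K_\pm(x,x,t)=\pm\frac12\int_x^{\pm\infty}(q-p_\pm)(s,t)\,ds,\label{K}\\
K_\pm(x,y,t)+F_\pm(x,y,t)\pm\int_x^{\pm\infty}K_\pm(x,s,t)F_\pm(s,y,t)\,ds=0.\label{GLM}
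\end{gather}
The kernel of this Gelfand--Levitan--Marchenko equation is an absolutely convergent integral
\begin{equation}\label{F}
F_\pm(x,y,t)=\int\hat\psi_\pm(\la,x,t)\hat\psi_\pm(\la,y,t)\,d\nu_\pm(\la).
\end{equation}
Here $\hat\psi_\pm$ is a Lax solution for $p_\pm$ which, for each $t$, is a Weyl solution at $\pm\infty$. The measure $\nu_\pm$ does not depend on $t$ and has two parts. The first lives on the two sides of $\sigma_\pm$, where
\begin{equation}\label{nu}
|\hat\psi_\pm(\la,x,t)|^2\,d|\nu_\pm|=\frac{|R_\pm(\la)\,G_\pm(\la,x,t)|}{4\pi\prod_j|\la-E_j^\pm|^{1/2}}\,d\la.
\end{equation}
The reflection coefficients obey $|R_\pm|\le1$ and decay faster than any power of $\la$. The second part lives on the bounded set formed by $\sigma_\mp\setminus\sigma_\pm$ and the eigenvalues of $L_q$.

Finally, for $|k|\ge k_*$ and $\pm\Im k\ge0$ the Jost solutions $f_\pm(k,x,t)$, which are asymptotic to $e_\pm(k,x,t)$ as $x\to\pm\infty$, are Lax solutions for $q$. For real $k\ge k_*$,
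\begin{equation}\label{R}
R(k)=|R_\pm(k^2)|=|\wronsk(f_+,f_-)|\big/|\wronsk(f_+,\overline{f_-})|,
\end{equation}
and this does not depend on $t$.

We begin by comparing the decay of $F_\pm$ with that of $q-p_\pm$. Put
\[
\Psi_\pm(x,t)^2=\int|\hat\psi_\pm(\la,x,t)|^2d|\nu_\pm|,\qquad
\cF_\pm(X,t)=\sup_{\pm x,\pm y\ge X}|F_\pm(x,y,t)|.
\]
Fix $\kappa_0$ such that $\la>-\kappa_0^2$ on the supports of $\nu_\pm$ and such that, for these $\la$, all solutions of $L_{p_\pm}u=\la u$ and their first derivatives are $O(\E^{\kappa_0|x|})$. Since $p_\pm$ are bounded, this can be arranged locally uniformly in $\la$.

\begin{lemma}\label{lemF}
We have $\Psi_\pm(x,t)\lesssim1$ for $\pm x\ge0$ and $\Psi_\pm(x,t)\lesssim\E^{\kappa_0|x|}$ for all $x$. For large $X$,
\[
\Big|\int_{\pm x\ge X}(q-p_\pm)(x,t)\,dx\Big|\lesssim\cF_\pm(X,t)\lesssim\cE_\pm(X,t).
\]
\end{lemma}

\begin{proof}
By \eqref{nu}, the first part of $\nu_\pm$ contributes a bounded amount to $\Psi_\pm$. The Cauchy data of $\hat\psi_\pm$ at $x=0$ are square integrable for the second part, because \eqref{F} converges at $x=y=0$ and at a nearby point of the diagonal. By the theta function formula \cite[Chapter~1]{GH}, a Weyl solution is a multiple of a bounded quasi-periodic function times an exponential which does not grow as $x\to\pm\infty$. So on $\pm x\ge0$ it is bounded by a constant times its Cauchy data at $0$, uniformly for bounded $\la$. This gives the bounds on $\Psi_\pm$, and $\cF_\pm$ is finite by the Cauchy--Schwarz inequality.

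Since $F_\pm$ is symmetric, \eqref{K} and \eqref{GLM} give
\[
\cF_\pm(X,t)\lesssim\cE_\pm(X,t)+\cF_\pm(X,t)\int_X^\infty\cE_\pm(s,t)\,ds.
\]
For large $X$ the last term can be absorbed. The remaining inequality follows from \eqref{K} and \eqref{GLM} at $y=x$.
\end{proof}

Next we describe the Jost solutions at high energy. Fix $t$ and put $M_\pm(k,x)=\pa_xf_\pm/f_\pm$. For $X\ge0$ let $f_\pm^X$ be the solution of $L_q(t)u=k^2u$ having the Cauchy data of $e_\pm(k,\cdot,t)$ at $x=\pm X$. It is holomorphic in the whole region $|k|>k_*$. Write
\[
[u]_\pm=\frac1{e_\pm(k,0,t)}\Big(u(0),\frac{u'(0)}{\I k}\Big).
\]

\begin{lemma}\label{lemJ}
If $k_*$ is large enough, then for $|k|\ge k_*$ and $\pm\Im k\ge0$
\begin{gather}
M_\pm(k,x)=\I k+O(1),\qquad x\in\R,\label{J1}\\
[f_\pm]_\pm=(1,1)+O(k^{-1}),\qquad [f_\pm-f_\pm^X]_\pm=O\big(k^{-1}\cE_\pm(X,t)\big).\label{J2}
\end{gather}
For all $|k|\ge k_*$,
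\begin{equation}\label{J3}
[f_\pm^X]_\pm=(1,1)+O\big(k^{-1}\E^{2\eta'X}\big),\qquad \eta'=(1+C|k|^{-2})|\Im k|.
\end{equation}
\end{lemma}

\begin{proof}
Take the sign $+$, and let $e,m,\vartheta$ refer to $p_+$. Write a solution as $u=e(k)(a+b)$, $u'=e(k)\big(m(k)a+m(-k)b\big)$. Variation of constants gives
\[
a'=\frac{q-p_+}{2\I\vartheta}(a+b),\qquad b'=-2\I\vartheta b-\frac{q-p_+}{2\I\vartheta}(a+b).
\]
We integrate from right to left. For $\Im k\ge0$ the factor $\exp(2\I\int_x^y\vartheta)$, $y\ge x$, has modulus at most one, and the coupling has integral $O(k^{-1})$ over $[0,\infty)$. The solutions $f_+$ and $f_+^X$ start from $(a,b)=(1,0)$ at $\infty$ and at $X$, respectively. By Gronwall's inequality, for $f_+$ we have $(a,b)=(1,0)+O(k^{-1}\cE_+(x,t))$ on $x\ge0$, and the propagator from $X$ to $0$ is bounded. This proves \eqref{J2}, and \eqref{J1} for $x\ge0$. For $x<0$ we repeat the argument with $p_-$, starting from $b/a=O(k^{-1})$ at $x=0$. For arbitrary $k$ the above factor is at most $\E^{2\eta'(y-x)}$ by \eqref{theta}, and Gronwall's inequality for $\E^{-2\eta'(X-x)}(|a|+|b|)$ gives \eqref{J3}.
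\end{proof}

In particular, \eqref{R} shows that for real $k\ge k_*$ and all $x$
\begin{equation}\label{RM}
kR(k)\asymp|M_+(k,x)-M_-(k,x)|\asymp|\wronsk(f_+,f_-)|.
\end{equation}

\section{Propagation of the tails}

Our first estimate bounds the tails at time $t$ by the initial tails and the reflection coefficient. Because Lemma~\ref{lemU} applies to all $\la$ at once, no analysis at the band edges is needed.

\begin{lemma}\label{lemup}
Let $t,\delta>0$, $V_+=0$, and $V_-=12(1+\delta)tN^2$. For all large $N,X$ and all $D\ge0$,
\[
\cF_\pm(X+D+V_\pm,t)\lesssim N^6\big(\cE_\pm(X,0)+\E^{-D}\big)+\cR(N-\sqrt N)+\E^{-N^2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemU} to $p_\pm$ with $\kappa\ge\kappa_0+2$ so large that $V\le V_-$ for large $N$. Let $\pm x,\pm y\ge X+D+V_\pm$ and insert $1=(1-h^2)+h^2$ into \eqref{F}. By \eqref{h1}, \eqref{nu}, and Lemma~\ref{lemF}, the first term contributes $O(\E^{-N^2}+\cR(N-\sqrt N))$. By \eqref{Ur}, the second contributes
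\begin{equation}\label{UUF}
\iint U(x,x')U(y,y')F_\pm(x',y',0)\,dx'dy',
\end{equation}
where the bounds on $\Psi_\pm$ justify Fubini's theorem.

We have $\int|U(x,x')|dx'\lesssim N^3$. So the region $\pm x',\pm y'\ge X$ contributes $O(N^6\cE_\pm(X,0))$ to \eqref{UUF}. If $\pm x'<X$, then $\dist(x',[x,x+V])\ge D+(X\mp x')$ and $\Psi_\pm(x',0)\lesssim\E^{\kappa_0(X\mp x')}$. Therefore
\[
\int_{\pm x'<X}|U(x,x')|\Psi_\pm(x',0)\,dx'\lesssim N\E^{-D}.
\]
As $|F_\pm(x',y',0)|\le\Psi_\pm(x',0)\Psi_\pm(y',0)$, the rest of \eqref{UUF} is $O(N^4\E^{-D})$.
\end{proof}

Conversely, the right tail at time $0$ and the left tail at time $t$ control the reflection coefficient.

\begin{lemma}\label{lemlow}
Let $t,\delta>0$. If $k_0$ is large, $X_\pm\ge0$, and $X_++X_-\le(12t-2\delta)k_0^2$, then
\[
\int_{|k-k_0|\le1/k_0}R(k)\,dk\lesssim\cE_+(X_+,0)+\cE_-(X_-,t)+\E^{-\delta k_0^2/2}.
\]
\end{lemma}

\begin{proof}
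Write $k=\xi+\I\eta$ and let $Q$ be the square $|\xi-k_0|\le1$, $|\eta|\le1$. On $Q\setminus\R$ define
\[
B(k)=\begin{cases}\wronsk(f_+^{X_+},f_-)\ \text{ at time }0,&\eta<0,\\[2pt]
\wronsk(f_+,f_-^{X_-})\ \text{ at time }t,&\eta>0.\end{cases}
\]
In each half of $Q$ this function is holomorphic and continuous up to the boundary. Put $\eps=\cE_+(X_+,0)+\cE_-(X_-,t)$. Since $\wronsk(f_+,f_-)$ does not depend on time, \eqref{J2} shows that both boundary values of $B$ on $Q\cap\R$ equal $\wronsk(f_+,f_-)+O(\eps)$. By \eqref{BA}, \eqref{J2}, \eqref{J3}, and $X_\pm\lesssim k_0^2$,
\[
|B|\lesssim k_0\E^{2|\eta|X_+}\quad(\eta<0),\qquad |B|\lesssim k_0\E^{2\eta(X_--12t\xi^2)}\quad(\eta>0).
\]
Let $D=\delta k_0^2$ and $X_0=X_++D$. Since $\xi^2=k_0^2+O(k_0)$, we get $|\E^{-2\I kX_0}B|\lesssim k_0\E^{-D|\eta|}$ in both halves. Hence
\[
Z(k)=\E^{-2\I kX_0-D(k-k_0)^2/2}B(k)
\]
is $O(k_0\E^{-D/2})$ on $\pa Q$, and its jump across $\R$ is $O(\eps)$.

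By Cauchy's formula, $Z$ is the sum of its Cauchy integral over $\pa Q$ and the Cauchy transform of the jump. The Cauchy transform is bounded on $L^2(\R)$. So the boundary values of $Z$ have norm $O(k_0\E^{-D/2}+\eps)$ in $L^2(k_0-\frac12,k_0+\frac12)$. On the interval $|k-k_0|\le1/k_0$ we have $|Z|\asymp|B|$, and \eqref{RM} finishes the proof.
\end{proof}

\section{Regularity and the reflection coefficient}\label{secreg}

In this section $t$ is fixed and omitted. For a function $\mu(x)$ put
\[
S[\mu]=\mu'+\mu^2+k^2-q,
\]
so that $S[M_\pm]=0$. If $\mu$ and $S[\mu]$ are bounded, subtracting the two equations gives
\begin{equation}\label{diff}
M_\pm(k,x)-\mu(x)=\int_x^{\pm\infty}\exp\Big(\int_x^y(M_\pm+\mu)\,ds\Big)S[\mu](y)\,dy,
\end{equation}
provided the exponential factor decays exponentially as $y\to\pm\infty$. For $\mu_n=\I k+\sum_{j<n}y_j(2\I k)^{-j}$ the recursion \eqref{yn} yields
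\begin{equation}\label{res}
S[\mu_n]=-\frac{y_n}{(2\I k)^{n-1}}+\sum_{i,j<n\le i+j}\frac{y_iy_j}{(2\I k)^{i+j}}.
\end{equation}

\begin{lemma}\label{lemC}
For each $x$ there is a measure $\varsigma_x$ on the circle $|\zeta|=k_*$ and the real rays $|\zeta|\ge k_*$ such that
\[
M_\pm(k,x)=\I k+\int\frac{d\varsigma_x(\zeta)}{\zeta-k}\quad(|k|>k_*,\ \pm\Im k>0),\qquad
y_n(x)=-(2\I)^n\int\zeta^{n-1}d\varsigma_x.
\]
Uniformly in $x$, its variation on the circle is bounded, and $d|\varsigma_x|\lesssim|\zeta|R(|\zeta|)\,d\zeta$ on the rays.
\end{lemma}

\begin{proof}
By \eqref{J1}, \eqref{diff}, and \eqref{res}, we have $M_\pm-\I k\sim\sum_{j\ge1}y_j(2\I k)^{-j}$ along every nonreal ray. Apply Cauchy's formula to the bounded functions $M_\pm-\I k$ in the two half-annuli and add the results. The outer arcs disappear in the limit by dominated convergence. The jump on the real rays is estimated by \eqref{RM} and the symmetry $M_\pm(-k)=\overline{M_\pm(k)}$ for real $k$. Expanding as $k\to\I\infty$ identifies the moments.
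\end{proof}

In the other direction, a good approximate solution of the Riccati equation forces the reflection to be small.

\begin{lemma}\label{lemA}
Let $k_0$ be large and $0<\eps<1$. Suppose $\mu(k,x)$ is holomorphic in $|k-k_0|<1$ and $C^1$ in $x\in\R$, with $|\mu-\I k|\le C_0$ and $|S[\mu]|\le\eps$. Then $R(k_0)\le C\eps^{\theta}$ for every $\theta\in(0,1)$, where $C$ depends only on $q$, $C_0$, and $\theta$.
\end{lemma}

\begin{proof}
Let $k=\xi+\I\eta$ with $\eta\ge\eps$, and let $v$ be $M_+$ or $\mu$. Then $\xi/2\le\Im v\le2\xi$, and taking the imaginary part of $S[v]$ gives
\[
2\Re v\le-(\log\Im v)'-\eta/2.
\]
So the exponential in \eqref{diff} is $O(\E^{-\eta(y-x)/2})$, and $|M_+-\mu|\lesssim\eps/\eta$. For $0<\eta<\eps$ the same bound follows from \eqref{J1}.

Fix a small $\delta>0$ and let $X=\eps^{-\delta}$, so that $\cE_+(X)\lesssim\eps$ by \eqref{S}. Put $M^X=(f_+^X)'(0)/f_+^X(0)$. By \eqref{J3}, the function $M^X-\mu(\cdot,0)$ is holomorphic and $O(1)$ in the disc $|k-k_0|<1/X$. By \eqref{J2}, $M^X=M_+(\cdot,0)+O(\eps)$ for $\eta\ge0$. Hence $M^X-\mu(\cdot,0)=O(\eps^{1-\delta})$ on the chord $\eta=\delta/X$. In the part of the disc below it, this chord has harmonic measure $1-O(\delta)$ at $k_0$. For small $\delta$ the two-constants theorem therefore gives $|M_+(k_0,0)-\mu(k_0,0)|\lesssim\eps^\theta$. The same argument in the lower half-plane applies to $M_-$, and the claim follows from \eqref{RM}.
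\end{proof}

These two lemmas identify $\Lambda_\ga$ spectrally.

\begin{lemma}\label{lemL}
For $0<\ga<1$,
\[
\Lambda_\ga=\inf\big\{\Lambda>0:\ \cR(N)=O\big(\E^{-(4N^2/\Lambda)^\ga}\big)\big\}.
\]
In particular, $\Lambda_\ga$ does not depend on $t$.
\end{lemma}

\begin{proof}
Suppose $\cR(N)\lesssim\E^{-(2N/H)^{2\ga}}$. Lemma~\ref{lemC} and integration by parts give
\[
\|y_n\|\lesssim(2k_*)^n+\int_0^\infty\E^{-(s/H)^{2\ga}}d(s^n)=(2k_*)^n+H^n\Gamma\big(1+\tfrac n{2\ga}\big).
\]
Thus $\Lambda_\ga\le H^2$.

Conversely, let $H^2>\Lambda_\ga$. For large $k_0$ put $z=2(k_0-1)/H$ and $s_j=\Gamma(1+\frac j{2\ga})z^{-j}$. Then $\|y_j\|\,|2k|^{-j}\lesssim s_j$ for $|k-k_0|<1$. The sequence $s_j$ is log-convex and $s_0=1$. Let $n$ be an index at which it is minimal, so that it is nonincreasing up to $n$. By Stirling's formula, $n\lesssim k_0^2$ and $s_n\lesssim z\E^{-z^{2\ga}}$. Now $|\mu_n-\I k|\lesssim s_1+ns_2\lesssim1$. For $i,j<n\le i+j$, log-convexity gives $s_is_j\le s_ns_{i+j-n}\le s_n$. So \eqref{res} yields $|S[\mu_n]|\lesssim k_0^4s_n$. By Lemma~\ref{lemA}, $R(k_0)\lesssim\E^{-\theta(2k_0/H)^{2\ga}}$ for every $\theta<1$. Hence the infimum is at most $H^2$.
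\end{proof}

Next we compare the densities with the derivatives of $q$.

\begin{lemma}\label{lemG}
The numbers
\[
\limsup_{n\to\infty}\big(\|y_n\|/n!^\alpha\big)^{1/n}\qquad\text{and}\qquad\limsup_{n\to\infty}\big(\|q^{(n)}\|/n!^\alpha\big)^{1/n}
\]
are equal if $\alpha>1$. If $\alpha=1$, one is finite if and only if the other is.
\end{lemma}

\begin{proof}
Let $a_n$ be the largest entry of the list $\|y_1^{(n-1)}\|,\|y_2^{(n-2)}\|,\dots,\|y_n\|$, and let $c_n$ be either always its first or always its last entry. Differentiate \eqref{yn} and use the Leibniz rule together with Vandermonde's identity. This shows that neighboring entries differ by at most $\sum_{i=1}^{n-2}\binom{n-1}{i}a_ia_{n-1-i}$. Hence
\[
a_n\le c_n+n\sum_{i=1}^{n-2}\binom{n-1}{i}a_ia_{n-1-i}.
\]
For the formal series $a(w)=\sum a_nw^n/n!$ and $c(w)=\sum c_nw^n/n!$ this means $a\le c+wa^2$ coefficientwise. Since the Catalan numbers are at most $4^j$, induction on the coefficients gives
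\[
a\le\sum_{j\ge0}(4w)^jc^{\,j+1}.
\]
So $a$ has a positive radius of convergence if $c$ has, which settles $\alpha=1$.

For $\alpha>1$ and $H>0$, the norm $\|\sum b_nw^n\|_H=\sum|b_n|H^{-n}n!^{1-\alpha}$ is submultiplicative. Therefore
\[
\|a\|_H\le\sum_{j\ge0}\frac{4^j\|c\|_H^{j+1}}{H^jj!^{\alpha-1}},
\]
which is finite whenever $\|c\|_H$ is. Thus $(a_n/n!^\alpha)^{1/n}$ and $(c_n/n!^\alpha)^{1/n}$ have the same upper limit for both choices of $c_n$.
\end{proof}

It remains to find the exact constant for $\ga=1/2$.

\begin{lemma}\label{lemM}
We have $\Lambda_{1/2}=\varrho^{-2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\varrho\ge\Lambda_{1/2}^{-1/2}$.} Let $0<r<\Lambda_{1/2}^{-1/2}$. By Lemma~\ref{lemG}, $q$ is real analytic. Fix $x_0\in\R$ and move it to the origin. All bounds below are uniform in $x_0$. By Lemmas~\ref{lemC} and \ref{lemL}, the function
\[
A(\tau)=\frac1{2\I}\int_0^\tau\!\!\int\E^{-\I\zeta s}\,d\varsigma_0(\zeta)\,ds
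\]
is holomorphic and bounded for $|\tau|<2r$, and for $\Im k>k_*$
\[
b(k):=\frac{M_+(k,0)-\I k}{2\I k}=\int_0^\infty A(\tau)\E^{\I k\tau}d\tau.
\]
The solution of $L_qu=k^2u$ with Cauchy data $(1,\I k)$ at $0$ has the form
\begin{equation}\label{P}
u(k,x)=\E^{\I kx}+\int_{-x}^xP(x,s)\E^{\I ks}ds
\end{equation}
with a continuous kernel $P$ \cite[Section~1.2]{M}. Comparing Cauchy data and using \eqref{J1}, we have for fixed $x>0$
\[
u(k,x)+b(k)\big(u(k,x)-u(-k,x)\big)=\exp\int_0^xM_+(k,s)\,ds=O(\E^{-x\Im k}).
\]
The left side minus $\E^{\I kx}$ is the Fourier--Laplace transform of an exponentially bounded function on $[-x,\infty)$. By the Paley--Wiener theorem this function vanishes on $(-x,x)$, that is,
\[
P(x,s)+\int_{-x}^sA(s-s')\big(P(x,s')-P(x,-s')\big)ds'=A(s+x),\qquad|s|<x.
\]
For $P_x(\sigma)=P(x,x\sigma)$ this reads $(I+T(x))P_x=A(x(1+\cdot))$, where
\[
(T(x)v)(\sigma)=x\int_{-1}^\sigma A\big(x(\sigma-\sigma')\big)\big(v(\sigma')-v(-\sigma')\big)d\sigma'.
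\]
In the disc $|x|<r$, the function $T$ is bounded and holomorphic with values in the Hilbert--Schmidt operators on $L^2(-1,1)$, and $T(0)=0$. By Carleman's inequalities, $\Delta=\det_2(I+T)$ and $\Delta\,(I+T)^{-1}$ are bounded and holomorphic there, and $\Delta(0)=1$.

By \eqref{P}, $\Delta(x)u(k,x)$ thus extends from small $x>0$ to a function holomorphic in $|x|<r$ and $k\in\C$. By real analyticity, the resulting meromorphic extension of $u$ agrees with $u$ on the whole real diameter. The solutions $u(k)+u(-k)$ and $(u(k)-u(-k))/k$ form a basis for every $k$, so all solutions are meromorphic in the disc. So is $q=u_{xx}(0,x)/u(0,x)$. On any smaller disc it is a quotient of bounded holomorphic functions with denominator $\Delta(x)^3u(0,x)$, which equals $1$ at the center. The extensions for different $x_0$ agree, since two intersecting discs share a real interval. Hence $\varrho\ge r$.

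\emph{Step 2: $\Lambda_{1/2}\le\varrho^{-2}$.} Let $0<r<\varrho$ and let $\delta>0$ be small. The denominators in (b), centered at the origin, form a normal family, and none of its limits vanishes identically. So we can choose $a_j\in[j\delta,j\delta+\delta/2]$ and $r_j\in[r-\delta,r]$, $j\in\mathbb Z$, such that $q$ is bounded, uniformly in $j$, on the segments $a_j+\I[0,r]$ and $[a_j,a_{j+1}]+\I r_j$.

Let $|k-k_0|<1$ with $k_0$ large, and let $u_j$ be the solution with the Cauchy data of $\E^{\I kx}$ at $a_j+\I r$. Then $v_j=\E^{-\I kx}u_j$ satisfies
\[
v_j(x)=1+\int_{a_j+\I r}^x\frac{1-\E^{-2\I k(x-s)}}{2\I k}\,q(s)v_j(s)\,ds.
\]
Take a path which descends vertically and then runs horizontally to a neighboring vertical segment, either along one of the chosen segments or along $\R$. On it, $q$ and the exponential are bounded. Hence $v_j=1+O(k^{-1})$ and $v_j'=O(1)$ there. Evaluating at $a_{j+1}+\I r_j$ gives
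\[
|\wronsk(u_j,u_{j+1})|\lesssim\E^{-2(r-\delta)k_0}|\E^{2\I ka_j}|.
\]
By (a) the solutions are single valued, so the Wronskian has the same value on the real axis. Therefore $w_j=u_j'/u_j$ satisfies $S[w_j]=0$ and $w_j=\I k+O(1)$ on $[a_{j-1},a_{j+1}]$, and $w_j-w_{j+1}=O(\E^{-2(r-\delta)k_0})$ on $[a_j,a_{j+1}]$.

On $[a_j,a_{j+1}]$ set $\mu=\chi w_j+(1-\chi)w_{j+1}$, where $\chi$ is smooth, equals $1$ near $a_j$ and $0$ near $a_{j+1}$, and $|\chi'|\le4/\delta$. Then
\[
S[\mu]=\chi'(w_j-w_{j+1})-\chi(1-\chi)(w_j-w_{j+1})^2=O(\E^{-2(r-\delta)k_0}).
\]
Lemmas~\ref{lemA} and \ref{lemL} give $\Lambda_{1/2}\le(r-\delta)^{-2}$.
\end{proof}

\section{Proofs of the main results}

Theorem~\ref{thmreg} follows from Lemmas~\ref{lemG} and \ref{lemM}, since $(\Gamma(1+\alpha n)/n!^\alpha)^{1/n}\to\alpha^\alpha$.

For the remaining statements we need to pass from $\cF_\pm$ to pointwise bounds. All derivatives of $q-p_\pm$ are bounded. So Lemma~\ref{lemF} and the Landau--Kolmogorov inequality on a half-line, applied to $\int_x^{\pm\infty}(q-p_\pm)$, give for large $X$
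\begin{equation}\label{LK}
\sup_{\pm x\ge X}|q(x,t)-p_\pm(x,t)|\le C_\theta\,\cF_\pm(X,t)^\theta,\qquad 0<\theta<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Conservation of $\Lambda_\ga$ is part of Lemma~\ref{lemL}. In each inequality of \eqref{law} we may assume that the right side is finite. Below, $\delta>0$ is small and $s\to\infty$.

Let $\ell>\ell_+(0)$. Apply Lemma~\ref{lemup} with $X=\ell s$, $D=\delta s$, and $N=\E^{\delta s^\ga}$. As $\cR$ decays faster than any power, $\cF_+((\ell+\delta)s,t)\lesssim\E^{-(1-6\delta)s^\ga}$. By \eqref{LK}, letting $\delta\to0$ and $\theta\to1$, we get $\ell_+(t)\le\ell$.

Let $\ell>\ell_-(0)$ and $\Lambda>\Lambda_\ga$. Apply Lemma~\ref{lemup} with $X=\ell s$, $D=\delta s$, and $4N^2=\Lambda s$. Since both inequalities are strict and $\ga<1$, Lemma~\ref{lemL} shows that all four terms are $O(\E^{-s^\ga})$. Thus
\[
\cF_-\big((\ell+\delta+3(1+\delta)t\Lambda)s,t\big)\lesssim\E^{-s^\ga},
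\]
and \eqref{LK} gives $\ell_-(t)\le\ell+3t\Lambda$.

Finally, let $\ell_1>\ell_+(0)$ and $\ell_2>\ell_-(t)$. Apply Lemma~\ref{lemlow} with $X_+=\ell_1s$, $X_-=\ell_2s$, and $s=(12t-2\delta)k_0^2/(\ell_1+\ell_2)$. The integral there is $O(\E^{-s^\ga})$. Covering $[N,\infty)$ by such intervals costs only a power of $N$. So Lemma~\ref{lemL} gives $\Lambda_\ga\le4(\ell_1+\ell_2)/(12t-2\delta)$, and the third inequality follows.
\end{proof}

\begin{proof}[Proof of \eqref{cn}]
Here $p(x,0)=2\wp(x+\I d)+c$, up to a real translation. The datum is bounded and holomorphic in every strip $|\Im x|<r$ with $r<d$, so $\varrho\ge d$. Near a pole $x_1$ with $\Im x_1=d$,
\[
q(x,0)=\frac2{(x-x_1)^2}+c_0+c_1(x-x_1)+\cdots,\qquad c_1=-2\eps x_1\E^{-x_1^2}\ne0.
\]
The coefficients of a solution $\sum_{j\ge0}u_j(x-x_1)^{j-1}$ with $u_0=1$ would obey $j(j-3)u_j=(c_0-\la)u_{j-2}+c_1u_{j-3}+\cdots$. This forces $u_1=0$ and then $c_1=0$. So some solution contains a logarithm, and $\varrho=d$. Now apply Theorems~\ref{main} and \ref{thmreg}.
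\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGS}]
Lemmas~\ref{lemL} and \ref{lemG}, applied to the unperturbed backgrounds, give $\|\pa_x^np_\pm\|\le C^{n+1}n!$.

Let $\beta\ge2\alpha$ and assume \eqref{GS} at $t=0$. Then $\Lambda_{1/(2\alpha)}<\infty$ by Lemma~\ref{lemG}, and hence $\Lambda_{1/\beta}<\infty$. Theorem~\ref{main} with $\ga=1/\beta$ gives \eqref{GS} for $n=0$ and all $t$. Conservation of $\Lambda_{1/(2\alpha)}$ and Lemma~\ref{lemG} give $\|\pa_x^nq(\cdot,t)\|\le C^{n+1}n!^\alpha$. On a half-line one has $\sup|v^{(n)}|\le C^n(\sup|v|\,\sup|v^{(2n)}|)^{1/2}$ for $n\ge1$, with an absolute constant $C$ \cite{G}. Applied to $v=q-p_\pm$ beyond the point $x$, this yields \eqref{GS}.

Let $\beta<2\alpha$ and $\ga=1/(2\alpha)$. If \eqref{GS} holds at the times $0$ and $t>0$, then $\ell_+(0)=\ell_-(t)=0$, and so $\Lambda_\ga=0$. It is therefore enough to find a datum $\chi p_++(1-\chi)p_-+v$ which satisfies \eqref{GS} and has $\Lambda_\ga>0$.

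For $\alpha>1$, let $\chi$ be of Gevrey order $\alpha$, equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. Let $v(x)=\exp(-(x-x^2)^{-1/(\alpha-1)})$ on $(0,1)$ and $v=0$ elsewhere. This function is of Gevrey order $\alpha$. If $\Lambda_\ga$ were zero, Theorem~\ref{thmreg} and Taylor's formula at $0$ would give $v(x)=O(\exp(-Ax^{-1/(\alpha-1)}))$ as $x\downarrow0$ for every $A$, which is false.

For $\alpha=1$, let $\chi(x)=c\int_{-\infty}^x\E^{-\cosh s}ds$ with $\chi(+\infty)=1$, and let $v(x)=\E^{-\cosh x}/(x^2+\delta^2)$ with $\delta$ small. Cauchy's estimates give \eqref{GS}. The datum has a simple pole at $\I\delta$, which produces a logarithmic solution. Hence $\Lambda_{1/2}\ge\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corW}]
By symmetry we may take $t>0$. Concavity gives $\omega(cx)\ge c\,\omega(x)$ for $0<c<1$. So the property of being $O(\E^{-A\omega(x)})$ for all $A$ is unaffected by dilations, by powers of $x$, and by integration over tails. Moreover, $\E^{-x}$ has this property. If \eqref{om} holds at the times $0$ and $t$, then Lemma~\ref{lemlow} with $\delta=t$ and $X_\pm=tk_0^2$ gives the bound on $\cR$. Conversely, given that bound, Lemma~\ref{lemup} with $\delta=1$ and $X=D=N^2$, together with \eqref{LK}, gives \eqref{om} at every time $t$.
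\end{proof}

\end{document}
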